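\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\def\phi{\varphi}
\def\theta{\vartheta}
\def\eps{\varepsilon}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\cK{{\mathcal K}}
\def\id{\mathrm{id}}
\newcommand{\hull}[1]{\langle #1\rangle}

\begin{document}

\title[Uncountable accessible sets]{Prescribing uncountable accessible sets in planar embeddings of chainable continua}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{54F15, 54C25, 37B45, 37E05}
\keywords{chainable continuum, unimodal inverse limit, planar embeddings, accessible points}

\begin{abstract}
Moore's triod theorem and the order of external rays restrict the set of accessible points of a planar continuum. We show that for tent inverse limit spaces, and for all indecomposable chainable continua, these are the only restrictions, up to a null set of an arbitrary measure. The null set cannot be omitted in general. It can be omitted for $\sigma$-compact sets of endpoints lying in distinct composants. As a consequence, an indecomposable tent core has a planar embedding with uncountably many accessible composants exactly when the critical point is recurrent and not periodic.
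\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A continuum $X$ is \emph{chainable} if for every $\eta>0$ it admits an \emph{$\eta$-map} to an interval, that is, a map whose fibres have diameter less than $\eta$. Inverse limits of unimodal maps, which serve as models of planar attractors, are of this kind. All chainable continua embed in the plane \cite{Bing}, and a basic invariant of an embedding is the set of points that can be reached from outside.

\begin{definition}
A point $a\in X$ is \emph{accessible} in an embedding $\Phi\colon X\to\R^2$ if some arc meets $\Phi(X)$ exactly in $\Phi(a)$. A composant is accessible if one of its points is.
\end{definition}

Anu\v{s}i\'c, Bruin \& \v{C}in\v{c} \cite{ABC} proved that any one point of a unimodal inverse limit space can be made accessible. After further work in \cite{ABC2,AAH0}, Ammerlaan, Anu\v{s}i\'c \& Hoehn \cite{AAH} obtained the same for every chainable continuum, which solved the Nadler--Quinn problem. Anu\v{s}i\'c \& Hoehn \cite{AH} asked about countable sets, and showed that any countably many composants of a Knaster continuum can be made fully accessible. Earlier, Minc \& Transue \cite{MT} had shown that all points of a chainable continuum can be made accessible if and only if it is \emph{Suslinian}, i.e., every disjoint family of its nondegenerate subcontinua is countable.

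None of these results prescribes points in uncountably many composants. Such accessible sets do occur, for instance in a standard embedding of some special tent inverse limit spaces \cite{BCH,AC}. On the other hand, Mazurkiewicz \cite{Maz} proved that only countably many composants of an indecomposable planar continuum contain two accessible points. We study the general question:
\begin{quote}
Which subsets of $X$ are accessible in a single planar embedding?
\end{quote}

Two sets are \emph{nested} if one contains the other. A point is an \emph{endpoint} of a continuum $K$ if any two subcontinua of $K$ containing it are nested. A linear order $\prec$ on $X$ is a \emph{chain order} if for every finite $F\subset X$ and every $\eta>0$ there is an $\eta$-map $X\to\R$ which is strictly increasing on $F$. Examples are the ultrafilter orders of Marciszewski, \'Scis{\l}owska \& Vejnar \cite{MSV}.

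\begin{definition}
A Borel set $A\subset X$ is \emph{unobstructed} if the following hold.
\begin{itemize}
\item[(O1)] Every disjoint family of subcontinua $K$, each containing a point of $A$ that is not an endpoint of $K$, is countable.
\item[(O2)] There are a chain order $\prec$ on $X$ and a Borel function $\theta\colon A\to\R$ which is strictly increasing with respect to $\prec$.
\end{itemize}
\end{definition}

The first condition reflects Moore's triod theorem and the second the order of external rays. Up to a null set they suffice.

\begin{theorem}\label{thm:main}
Let $X$ be a chainable continuum, $A\subset X$ an unobstructed set and $\mu$ a finite Borel measure on $X$. Then $X$ has a planar embedding in which $\mu$-almost every point of $A$ is accessible. In addition, all points of countably many given Suslinian subcontinua can be made accessible.
\end{theorem}

A Dirac measure gives the one-point theorems of \cite{ABC,AAH}, which we do not use, and an atomic measure gives any countable set. Our concern is the non-atomic case, where the two conditions become relevant.

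\begin{theorem}\label{thm:converse}
Let the chainable continuum $X$ be indecomposable or a compactification of a ray. In every planar embedding of $X$ the accessible points form an unobstructed set. Consequently, for a finite Borel measure $\mu$, there is a planar embedding in which $\mu$-almost every point is accessible if and only if $\mu$ is carried by an unobstructed set.
\end{theorem}

This applies to the unimodal inverse limit spaces of \cite{ABC}, which consist of a ray compactifying on a core, and to their indecomposable cores. One would like to replace ``almost every'' by ``every'' in Theorem~\ref{thm:main}. That statement is false, even for a Borel set of endpoints in distinct composants (Proposition~\ref{prop:sharp}). For such sets $\sigma$-compactness restores it.

\begin{theorem}\label{thm:endpoints}
Let $X$ be an indecomposable chainable continuum and $E$ a $\sigma$-compact set of endpoints of $X$, no two in the same composant. Then $X$ has a planar embedding in which every point of $E$ is accessible.
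\end{theorem}

\begin{corollary}\label{cor:composants}
An indecomposable chainable continuum has a planar embedding with uncountably many accessible composants if and only if uncountably many of its composants contain an endpoint.
\end{corollary}

Let $T(x)=\min\{sx,s(1-x)\}$ be the tent map of slope $s\in(\sqrt2,2]$, with critical point $c=1/2$.

\begin{corollary}\label{cor:tent}
Let $X=\varprojlim([0,1],T)$, and let $X'=\varprojlim([T^2(c),T(c)],T)$ be its core.
\begin{itemize}
\item[(a)] If $c$ is periodic or not recurrent, a subset of $X$ can be made accessible if and only if it is covered by countably many arcs.
\item[(b)] Otherwise $X$ has a planar embedding in which continuum many composants of $X'$ are accessible.
\end{itemize}
\end{corollary}

Section~\ref{sec:prelim} treats chain orders. In Section~\ref{sec:representation} we represent $X$ by maps to the interval which satisfy a coherence condition, modelled on the conditions on radial departures in \cite{AAH0} and on visors in \cite{AH}. The key point is that the approximate lifts of $X$ to a fixed path form a lattice, whose sufficiently small elements are coherent. Section~\ref{sec:embeddings} turns these maps into embeddings and proves Theorems~\ref{thm:main} and~\ref{thm:endpoints}. The remaining results are proved in Section~\ref{sec:accessible}.

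\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a nondegenerate chainable continuum lying in the Hilbert space $\ell^2$, and $I=[0,1]$. Maps are continuous and indecomposable continua are nondegenerate. Intersections of subcontinua of $X$ are connected, so two points $x,y$ lie in a smallest subcontinuum $\hull{x,y}$. We refer to \cite{Na} for basic facts on continua and to \cite{Ke} for descriptive set theory.

An \emph{$\eta$-model} of $X$ is a pair of maps $\pi\colon X\to(0,1)$ and $\gamma\colon I\to\ell^2$ such that $\|\gamma\pi-\id\|<\eta$ on $X$ and $\gamma(I)$ lies in the $\eta$-neighbourhood of $X$. Then $\pi$ is a $2\eta$-map. Conversely, every $\eta$-map $\pi\colon X\to(0,1)$ belongs to an $\eta$-model: cut $\pi(X)$ into intervals whose preimages have diameter less than $\eta$, send each cut point to one of its preimages, and interpolate linearly.

Chain orders exist: take $1/n$-maps $\pi_n$, and let $x\prec y$ if the set of $n$ with $\pi_n(x)<\pi_n(y)$ lies in a fixed free ultrafilter. By Bing \cite{Bing}, an endpoint $a$ of a chainable continuum lies only in the last link of arbitrarily fine chain covers. So there are $\eta$-maps that are maximal at $a$, and only at $a$ after subtracting a small multiple of the distance to $a$. In particular $a$ is the greatest point of some chain order.

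Given a chain order $\prec$, fix an ultrafilter on the set of all models which contains, for each $\eta$ and each finite $F$, the set of $\eta$-models with $\pi$ strictly increasing on $F$. The words \emph{almost all models} and \emph{limit} refer to this ultrafilter. If $U\subset I$ is a closed interval depending on the model, the Hausdorff limit of $\gamma(U)$ is a subcontinuum of $X$. For a subcontinuum $K$ the limit of $\gamma(\pi(K))$ is $K$. It follows that subcontinua are convex with respect to $\prec$.

For sets, $M\prec M'$ means that every point of $M$ precedes every point of $M'$. For subcontinua $K,L$ that are not nested we write $K<L$ if
\[
K\setminus L\prec L\quad\text{and}\quad K\prec L\setminus K .
\]
By convexity either $K<L$ or $L<K$, and any one pair of points $x\in K\setminus L$, $y\in L\setminus K$ decides which. We use the same notation for closed subintervals of $I$.

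\begin{remark}\label{rem:segments}
A chain order witnesses (O2) if and only if countably many of its initial segments have Borel traces on $A$ and separate the points of $A$. In that case every initial segment has a Borel trace. Hence the union of an unobstructed set and a countable set is unobstructed.
\end{remark}

Let $(\pi,\gamma)$ be an $\eta$-model of a subcontinuum $Y$, with $\pi$ nonconstant. Extend $\pi$ to $\ell^2$, compose it with the monotone retraction onto a closed interval $J$ in the interior of $\pi(Y)$, and identify $J$ with $I$. This gives a map $\phi\colon\ell^2\to I$ and a path $\beta=\gamma|_J$. We have $\phi=0$ near each point of $Y$ where $\pi$ is minimal, and $\phi=1$ near each point of $Y$ where it is maximal. If $J$ is large enough, then $\|\beta\phi-\id\|<\eta$ on a neighbourhood of $Y$, and we call $(\phi,\beta)$ a \emph{flattening} of the model. We can also require that $\phi$ orders a given finite subset of $Y$ as $\pi$ does.

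A composant of an indecomposable subcontinuum $N\subset X$ is \emph{free} if every subcontinuum of $X$ meeting it is nested with $N$. In a chain order the composants of $N$ are convex, and one that is not free is the first or the last of them. So at most two are not free. A pair of points $x,y$ is \emph{free} if $\hull{x,y}$ is indecomposable and both points lie in free composants of it.

\begin{lemma}\label{lem:replace}
Let $\prec$ and $\prec'$ be chain orders on $X$, and let $Z$ be a $\prec$-convex union of free composants of an indecomposable subcontinuum $N$. Replacing $\prec$ by $\prec'$ inside $Z$ gives a chain order.
\end{lemma}

\begin{proof}
Note that a subcontinuum which meets both $Z$ and $X\setminus Z$ contains $N$. Let $\eta>0$ be small and let $F$ be a finite set meeting $Z$. Let $x$ and $x'$ be the $\prec$-first and $\prec$-last points of $F\cap Z$. Take a flattening $(\phi,\beta)$ for $N$ such that $\phi$ is strictly $\prec'$-increasing on $F\cap Z$ and $\|\beta\phi-\id\|<\eta$ on a closed $\kappa$-neighbourhood $N_\kappa$ of $N$.

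Now consider the models $(\pi,\gamma)$ for $\prec$. Prolonging $\gamma$ and reparametrizing, we may assume that it runs through its whole image on each side of $\pi(X)$. Let $s_0$ be the value of $\pi$ at the predecessor of $x$ in $F$, or $0$ if there is none. Let $s_1\geq s_0$ be minimal with $\gamma([s_1,\pi(x)])\subset N_\kappa$. The limit of $\gamma([s_1,\pi(x)])$ contains $x$, and either equals $X$ or has a point outside $Z$. So it contains $N$. Thus for almost all models there is $s\in(s_1,\pi(x))$ with $\phi\gamma(s)=0$. In the same way we find $s'>\pi(x')$ with $\phi\gamma(s')=1$. For almost all models $\gamma([s,s'])\subset N_\kappa$, and $[s,s']$ misses $\pi(F\setminus Z)$.

Let $\sigma\colon I\to I$ equal $s+(s'-s)\phi\gamma$ on $[s,s']$ and the identity elsewhere. Let $\gamma'$ equal $\gamma$ outside $[s,s']$. On $[s,s']$ let it be $\beta$, reparametrized and corrected by an affine function of norm less than $\eta$ so that the ends match. For almost all models $\|\gamma'\sigma\pi-\id\|<3\eta$, so $\sigma\pi$ is a $6\eta$-map, and it is strictly increasing on $F$ in the new order.
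\end{proof}

\begin{lemma}\label{lem:rearrange}
Suppose that for each indecomposable subcontinuum a linear order of its free composants is given. Then some chain order on $X$ induces all these orders.
\end{lemma}

\begin{proof}
Take a chain order $\prec_0$. Order each free pair $x,y$ as prescribed for the composants of $\hull{x,y}$, and all other pairs by $\prec_0$. It suffices to show that this relation agrees with a chain order on any finite set $F$. Let $C,C'$ be free composants of some $N$ that are adjacent among the composants of $N$ meeting $F$. By Lemma~\ref{lem:replace} we can reverse the order on the convex hull of $C\cup C'$, and then reverse it again on $C$ and on $C'$. Within $F$ this changes only the pairs in $C\times C'$. Starting from $\prec_0$, finitely many such exchanges give the required order on $F$.
\end{proof}

\noindent{\bf Example.} Let $N\subset X$ be indecomposable and let $A$ be a Borel set of endpoints of $N$ in distinct free composants. Then $A$ is unobstructed. Indeed, every continuum $K$ as in (O1) contains $N$, and by Lemma~\ref{lem:rearrange} any Borel injection $A\to\R$ can serve in (O2).

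\begin{lemma}\label{lem:regular}
Let $A\subset X$ satisfy (O1), and let $\theta\colon A\to\R$ be an injection such that
\begin{equation}\label{eq:convex}
\theta(a)<\theta(d)<\theta(b)\quad\Longrightarrow\quad d\in\hull{a,b}.
\end{equation}
Then all but countably many $a\in A$ are \emph{regular}, meaning that:
\begin{itemize}
\item[(R1)] $\theta(a)$ is a limit of $\theta(A)$ from both sides;
\item[(R2)] the continua $\hull{a,b}$ decrease to the same continuum $Y(a)$ as $\theta(b)\uparrow\theta(a)$ and as $\theta(b)\downarrow\theta(a)$;
\item[(R3)] any two subcontinua which contain $a$ but not $Y(a)$ are nested.
\end{itemize}
In particular, a regular point $a$ is an endpoint of $Y(a)$.
\end{lemma}

\begin{proof}
Only countably many points fail (R1). At the others the decreasing limits $Y^-(a)$ and $Y^+(a)$, from below and from above, exist by \eqref{eq:convex}. Fix $O$ in a countable base of $X$. Consider the points $a$ such that $Y^+(a)$ meets $O$, while $\hull{b,a}$ misses $O$ for some $b$ with $\theta(b)<\theta(a)$. No point $a'$ with $\theta(b)<\theta(a')<\theta(a)$ has this property, because $Y^+(a')\subset\hull{b,a}$. So these points form a countable set. Hence $Y^+(a)\subset Y^-(a)$ with countably many exceptions, and (R2) follows by symmetry.

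Suppose that $a$ satisfies (R1) and (R2), and let $K_a$ be the union of two continua violating (R3). Then $a$ is not an endpoint of $K_a$, and $K_a\cap A=\{a\}$ by (R2). If $K_a$ met $K_b$ for some $b\neq a$, then $\hull{a,b}\cap A=\{a,b\}$, contrary to (R1) and \eqref{eq:convex}. So the continua $K_a$ are disjoint, and there are countably many by (O1).
\end{proof}

\section{Representation on the interval}\label{sec:representation}

Fix a chain order $\prec$. At each stage of the construction we deal with a compact set consisting of finitely many points and finitely many small clusters around endpoints.

\begin{definition}\label{def:split}
A set $B\subset X$ is \emph{$\eps$-split} if it is a union of compact \emph{blocks} $B_1\prec\dots\prec B_r$, where $B_j$ has a least point $a_j$ and a greatest point $b_j$, and the following holds whenever $a_j\neq b_j$. There are a point $d\prec a_j$, with $b_{j-1}\preceq d$ if $j>1$, a map $\phi\colon\ell^2\to I$ and a path $\beta\colon I\to\ell^2$ such that $\|\beta\phi-\id\|<\eps$ on $\hull{d,b_j}$, $\phi=1$ near $B_j$, and $\phi=0$ near some point of $\hull{d,a_j}$.
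\end{definition}

\begin{definition}
A map $g\colon X\to I$ is \emph{$\delta$-coherent on} $A\subset X$ if there are no subcontinua $K<L$, both meeting $A$, with
\[
\min g(K)>\min g(L)+\delta\quad\text{and}\quad\max g(K)>\max g(L)+\delta .
\]
Here $K$ and $L$ may be points. For maps $I\to I$ and subsets of $I$ the definition is the same.
\end{definition}

The next lemma is a coarse form of the contour factorization of \cite{AAH0}.

\begin{lemma}\label{lem:finite}
For every $\eps>0$ there are $\eta>0$ and a finite set of paths $I\to\ell^2$ with the following property. For each path $\alpha\colon[s,s']\to\ell^2$, $s<s'$, in the $\eta$-neighbourhood of $X$, there are a path $\beta$ in this set and a map $\sigma\colon[s,s']\to I$ with $\sigma(s)=0$, $\sigma(s')=1$ and $\|\beta\sigma-\alpha\|<\eps$.
\end{lemma}

\begin{proof}
Take an $\eps/2$-model $(\pi,\gamma)$ and extend $\pi$ to a map $\ell^2\to I$. Choose $\eta$ so that $\|\gamma\pi-\id\|<\eps/2$ on the $\eta$-neighbourhood of $X$, and $n$ so that $\gamma$ oscillates by less than $\eps/2$ on intervals of length $2/n$. Approximate $\pi\alpha$ within $2/n$ by a piecewise linear map $w$ into $I$ whose values at the vertices are multiples of $1/n$.

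Cut $[s,s']$ at a maximum of $w$. To the right of it, cut at the last minimum of the remaining part, then at the last maximum of what then remains, and so on. The successive minima strictly increase, so there are at most $2n+2$ pieces. Proceed symmetrically on the left. On each piece $w$ stays between its two end values. Therefore $w=v\sigma$, where $\sigma(s)=0$, $\sigma(s')=1$, and $v\colon I\to I$ is linear on each of at most $4n+4$ equal subintervals, with multiples of $1/n$ as vertex values. There are finitely many such $v$, and we take $\beta=\gamma v$.
\end{proof}

\begin{lemma}\label{lem:path}
Let $B$ be $\eps$-split. There are a path $p\colon I\to\ell^2$, numbers $0<t_1<\dots<t_r<1$, and for almost every model $(\pi,\gamma)$ a map $\sigma\colon I\to I$ fixing $0$ and $1$, such that:
\begin{itemize}
\item[(i)] $\|p\sigma-\gamma\|<3\eps$;
\item[(ii)] $\sigma\leq t_j$ on $[0,\pi(b_j)]$ and $\sigma\geq t_j$ on $[\pi(b_j),1]$;
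\item[(iii)] for each $a\in B_j$ we have $\sigma\pi(a)=t_j$ for almost all models.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_j\neq b_j$ and take $d,\phi,\beta$ from Definition~\ref{def:split}. The limit of $\gamma([\pi(d),\pi(a_j)])$ contains $\hull{d,a_j}$. So for almost all models there is $s_j\in(\pi(d),\pi(a_j))$ with $\phi\gamma(s_j)=0$. The interval $[s_j,\pi(b_j)]$ lies in $\pi(\hull{d,b_j})$, so $\|\beta\phi\gamma-\gamma\|<\eps$ on it for almost all models. Also, for each $a\in B_j$ we have $\phi\gamma\pi(a)=1$ for almost all models.

Cut $I$ at all points $s_j$ and $\pi(b_j)$. On a piece $[s_j,\pi(b_j)]$ use the path $\beta$ and the map $\phi\gamma$ just described. On the other pieces apply Lemma~\ref{lem:finite} to $\gamma$. By finiteness, the resulting list of paths is the same for almost all models. Each path starts less than $2\eps$ from the end of the previous one. Close these gaps by adding to each path an affine function that vanishes at its final point, and let $p$ be the concatenation. The maps on the pieces combine to $\sigma$. Let $t_j$ be the parameter of $p$ corresponding to the cut at $\pi(b_j)$.
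\end{proof}

For the rest of this section $B$, $p$ and $t_j$ are as in Lemma~\ref{lem:path}.

\begin{lemma}\label{lem:transfer}
Let $g\colon\ell^2\to I$ be a map with $g|_X$ $\delta$-coherent on $A\subset X$. Assume that $|g(y)-g(x)|<\delta/2$ whenever $x\in X$ and $\|y-x\|\leq4\eps$. Then $gp$ is $2\delta$-coherent on $\{t_j:b_j\in A\}$.
\end{lemma}

\begin{proof}
Suppose that intervals $U<V$ violate this, with $t_i\in U$, $t_j\in V$ and $b_i,b_j\in A$. Let $U'$ be the component of $\sigma^{-1}(U)$ containing $\pi(b_i)$, and $V'$ the component of $\sigma^{-1}(V)$ containing $\pi(b_j)$. By (ii), $\sigma(U')=U$ and $\sigma(V')=V$, so $U'$ and $V'$ are not nested. If $V'<U'$, then $\sigma\geq t_j$ on $U'\setminus V'$, which gives $\min U\geq\min V$. This is false, so $U'<V'$.

Let $K\ni b_i$ and $L\ni b_j$ be the limits of $\gamma(U')$ and $\gamma(V')$. By (i) they are within Hausdorff distance $3\eps$ of $p(U)$ and $p(V)$. Hence $\min g(K)>\min g(L)+\delta$ and $\max g(K)>\max g(L)+\delta$. In particular there are $x\in K\setminus L$ and $y\in L\setminus K$. We show that $x\prec y$, which contradicts the coherence of $g$.

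The sets $U''=U'\cup\pi(K)$ and $V''=V'\cup\pi(L)$ are intervals, and their images under $\gamma$ also converge to $K$ and $L$. For almost all models, $U'$ has a point whose image is so close to $x$ that it lies outside $V''$. Likewise $V'$ has a point outside $U''$. Since $U'<V'$, these two points show that $U''<V''$. Finally $\pi(x)\in U''\setminus V''$ and $\pi(y)\in V''\setminus U''$ for almost all models. So $\pi(x)<\pi(y)$, and $x\prec y$.
\end{proof}

\begin{proposition}\label{prop:coherent}
For every $\delta>0$ there is a finite family $\mathcal F$ of compact subsets of $B$ with the following property. If $A\subset B$ and $A\setminus F$ is compact for all $F\in\mathcal F$, then there is a map $g\colon X\to I$, $\delta$-coherent on $A$, such that $\|pg-\id\|<4\eps$ on $X$ and $|g-t_j|<\delta$ on each $B_j$.

If $K\preceq b_j$ for every proper subcontinuum $K$ that meets a block $B_j$ with $a_j\neq b_j$, then one can take $A=B$.
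\end{proposition}

\begin{proof}
Let $\Lambda$ be the set of maps $h\colon X\to I$ with $\|ph-\id\|<4\eps$ and $h\geq t_j$ on $B_j$ for all $j$. The first condition is preserved by pointwise maxima and minima, and $\Lambda$ is closed under minima. We claim:
\begin{itemize}
\item[$(*)$] if $M\preceq b_j$ is compact and $z>t_j$, then some $h\in\Lambda$ satisfies $h<z$ on $M$.
\end{itemize}
The argument is that of the lattice version of the Stone--Weierstrass theorem. Fix $x\preceq b_j$. For $a\in B_i$, Lemma~\ref{lem:path} gives a map $h_a=\sigma\pi$ with $\|ph_a-\id\|<4\eps$, $h_a(x)\leq t_j$ and $h_a(a)=t_i$. Add a small constant and truncate at $1$. The first inequality persists, $h_a(x)<z$, and $h_a>t_i$ near $a$. By compactness of $B$, the maximum of finitely many $h_a$ belongs to $\Lambda$. It is less than $z$ near $x$. A minimum of finitely many such maps proves $(*)$.

Fix $u,z\in\delta\Z\cap I$. For $h\in\Lambda$ let $\cK(h)$ be the family of subcontinua $K$ meeting $B$ with
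\[
\min h(K)\geq u\quad\text{and}\quad\max h(K)\geq z .
\]
This family is compact, and it shrinks when $h$ decreases. Put $\cK=\bigcap_{h\in\Lambda}\cK(h)$, and let $F_{u,z}$ be the compact set of points of $B$ lying in a member of $\cK$. Let $\mathcal F$ consist of the sets $F_{u,z}$.

Since $A\setminus F_{u,z}$ is compact and meets no member of $\cK$, there is $h\in\Lambda$ such that it meets no member of $\cK(h)$. Taking a finite minimum, we obtain $g\in\Lambda$ with this property for all $(u,z)$. By $(*)$ we can also arrange $g<t_j+\delta$ on each $B_j$.

Suppose that $K<L$ violate the $\delta$-coherence of $g$ on $A$. For some $(u,z)$,
\[
\min g(L)<u\leq\min g(K),\qquad\max g(L)<z\leq\max g(K).
\]
Then $K\in\cK(g)$, so $K$ meets $F_{u,z}$ and hence some $K_0\in\cK$. On the continuum $K\cup K_0$ we have $g\geq u$. Comparing a point of $K$ where $g\geq z$ with a point of $L$ where $g<u$, we get $K\cup K_0<L$. Take $b\in L\cap A$, say $b\in B_j$. Then $t_j\leq g(b)<z$. The compact set $M=\{x\in K_0:g(x)\geq z\}$ misses $L$, so $M\prec b\preceq b_j$. With $h$ from $(*)$ we obtain $\min(g,h)<z$ on all of $K_0$. This contradicts $K_0\in\cK$.

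For the last assertion we show that $F_{u,z}$ is a union of blocks. Let $K_0\in\cK$ meet a block $B_j$ with $a_j\neq b_j$. If $K_0=X$, then $F_{u,z}=B$. Otherwise $K_0\preceq b_j$, and $(*)$ gives $u,z\leq t_j$. Then $\{a\}\in\cK$ for every $a\in B_j$, so $B_j\subset F_{u,z}$.
\end{proof}

\section{Embeddings}\label{sec:embeddings}

The following lemma is a variant of the half-plane lemmas in \cite[Section 5]{AAH0} and \cite[Section 3]{AH}. We need a tolerance $\delta$ that does not depend on the number of marked points.

\begin{lemma}\label{lem:draw}
For every $\tau>0$ there is $\delta>0$ with the following property. If $f\colon I\to I$ is $\delta$-coherent on a finite set $Q\subset(0,1)$, then there is a homeomorphism $\iota$ of $\R^2$ such that:
\begin{itemize}
\item for $t\in I$, the point $\iota(t,0)$ lies in the closed lower half-plane, at distance less than $\tau$ from $(f(t),0)$;
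\item for $t\in Q$ and all small $y>0$, the point $\iota(t,y)$ lies in the open upper half-plane.
\end{itemize}
\end{lemma}

\begin{proof}
If $Q=\emptyset$, use a compressed copy of the graph of $f$. Otherwise take an integer $n>5/\tau$ and put $\delta=1/(2n(n+1)^2)$.

\textbf{Step 1: rounding.} Choose a finite set $P\supset Q\cup\{0,1\}$ in $I$ such that $f$ oscillates by less than $\delta$ between neighbouring points. The points of $Q$ cut $P$ into \emph{gaps} $P_0,\dots,P_r$, consecutive gaps sharing a point of $Q$. A \emph{stretch} is a set of consecutive points of a specified gap which contains a point of $Q$. A stretch $U$ \emph{precedes} a stretch $V$ if its gap is earlier, or if the gaps agree and $U$ contains the leftmost point of the gap. The convex hulls of $U$ and $V$ are then nested or in increasing order. So by coherence we cannot have
\begin{equation}\label{eq:reversed}
\min f(U)>\min f(V)+2\delta\quad\text{and}\quad\max f(U)>\max f(V)+2\delta .
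\end{equation}
Given integers $m_0\leq\dots\leq m_r$, put $w=\lfloor n(f+2\delta m_i)\rfloor$ on $P_i$. A \emph{conflict} is a pair of stretches, $U$ preceding $V$, with $\min w(U)>\min w(V)$ and $\max w(U)>\max w(V)$. A conflict between gaps with different $m_i$ would imply \eqref{eq:reversed}, so there is none.

Choose the $m_i$ successively, using a counter $m$ which starts at $0$. Try $m_i=m$. If this creates a conflict within $P_0,\dots,P_i$, reject $m$, increase the counter by one and try again. A rejected value $m\leq(n+1)^2$ yields a stretch $V_m$ in the current gap, a stretch $U_m$ preceding it, and integers $1\leq u,z\leq n+1$ with
\begin{align*}
\min f(V_m)&<u/n-2\delta m\leq\min f(U_m),\\
\max f(V_m)&<z/n-2\delta m\leq\max f(U_m).
\end{align*}
If $m<m'$ are both rejected, then $U_m$ precedes $V_{m'}$. If they gave the same $(u,z)$, this pair would satisfy \eqref{eq:reversed}. So the counter never exceeds $(n+1)^2$. We obtain $w$ without conflicts and with $|w/n-f|\leq1/n$.

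\textbf{Step 2: walking.} At each point of $Q$ place two walkers, one for each adjacent gap, and order all walkers from left to right. They move through their gaps one point at a time. A walker retires when it reaches $0$ or $1$, and two walkers in the same gap retire when they meet. The \emph{route} of a walker consists of the points ahead of it, up to the position of the other walker in its gap or the end of $I$. Its \emph{past} is the stretch it has visited, and its \emph{value} is $w$ at its position. Initially the values are nondecreasing from left to right, since there are no conflicts. We show that all walkers can retire while the values of the active ones stay in this order.

Each walker is either \emph{rising}, with value the minimum of $w$ on its past, or \emph{falling}, with value the maximum. All start as rising. For a rising walker of value $v$, let $U$ be its past together with the longest initial part of its route on which $w\geq v$. Call $q=\max w(U)$ its \emph{target}. If $U$ contains the whole route, its \emph{move} is to walk to the end. Otherwise its move is to walk to the last point of $U$ with $w=q$ and to become falling. Targets and moves of falling walkers are defined symmetrically.

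After a rising move that is not final, the route reaches a value below $v$ before it reaches one above $q$, unless it has meanwhile been cut short. So the next move either is final or ends at a new minimum ahead of the walker. The same holds symmetrically. Hence moves are well defined, and all but the first move of each walker have positive length.

During a move the value stays between the initial value and the target. So a rising walker may move unless its target exceeds the value of the next active walker. A falling walker may move unless its target is below the value of the previous one. If no active walker may move, the first is rising and the last is falling, so some rising walker is directly followed by a falling one. Their values $v,v'$ and targets $q,q'$ satisfy $q>v'$ and $q'<v$. On their stretches the extreme values of $w$ are $v\leq q$ and $q'\leq v'$, respectively. This is a conflict. Thus the process continues until all walkers have retired.

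\textbf{Step 3: drawing.} Number the single steps $1,\dots,k_0$. At each time $k=0,\dots,k_0$, represent the walkers that have not retired before time $k$ by points of ordinate $-k/(nk_0)$. Give them strictly increasing abscissae, each within $1/n$ of $w/n$. Join the consecutive points of each walker by segments. The resulting polygonal lines are disjoint. Join by horizontal segments the two starting points belonging to each $t\in Q$, and the final points of any two walkers that meet. These segments join neighbours, so the result is an arc.

Sending each vertex to the position of its walker defines a monotone map of this arc onto $I$. The abscissa of each point of the arc is within $3/n$ of the value of $f$ at its image. Approximate this map by a homeomorphism that sends the midpoints of the top segments to the corresponding points of $Q$. By the Schoenflies theorem its inverse extends to an orientation preserving homeomorphism $\iota$ of the plane, and $\|\iota(t,0)-(f(t),0)\|<5/n$. Near $t\in Q$ the arc runs along the horizontal axis from left to right, which gives the second property.
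\end{proof}

We now build an embedding as a limit, in the manner of Anderson \& Choquet \cite{AnCh}. At stage $k$ we have a compact set $A_k\subset X$, numbers $0<\delta_k\leq\tau_k\leq1/10$ such that Lemma~\ref{lem:draw} holds for $\tau_k$ and $2\delta_k$, and a map $g_k\colon X\to I$ which is $\delta_k$-coherent on $A_k$. We extend $g_k$ to a map $\ell^2\to I$. Let $D_k$ be the closed $3\tau_k$-neighbourhood of $I\times\{0\}$. Start with $A_0=\emptyset$, $g_0=0$ and $\tau_0=1/10$.

To pass to the next stage, take $\eps\leq2^{-k}$ small enough for Lemma~\ref{lem:transfer} with $g_k$ and $\delta_k$. The first of two choices that we leave open is this:
\begin{itemize}
\item[(A)] choose an $\eps$-split set $B$, each block of which is contained in $A_k$ or disjoint from it.
\end{itemize}
Lemma~\ref{lem:path} gives $p$ and the $t_j$. By Lemma~\ref{lem:transfer}, $g_kp$ is $2\delta_k$-coherent on $Q=\{t_j:B_j\subset A_k\}$. Let $\iota_k$ be given by Lemma~\ref{lem:draw}. Fix $y_k>0$ such that, for $t\in Q$, the set $\iota_k(\{t\}\times(0,y_k])$ lies in the open upper half-plane and within $\tau_k$ of $\iota_k(t,0)$. Take $\tau_{k+1}<\min\{\tau_k,y_k/4\}$ so small that:
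\begin{itemize}
\item[(T1)] $|s-t|\leq6\tau_{k+1}$ implies $\|p(s)-p(t)\|<\eps$;
\item[(T2)] for $i\leq k$, the map $\iota_i\cdots\iota_k$ sends points of $[-1,2]^2$ at distance at most $7\tau_{k+1}$ to points at distance less than $2^{i-k-1}\tau_i$;
\item[(T3)] all ordinates of $\iota_k(D_{k+1})$ are smaller than $4\tau_k$ and than the ordinates of the points $\iota_k(t,y_k)$, $t\in Q$.
\end{itemize}
Choose $\delta_{k+1}$ accordingly, and let $\mathcal F$ be the family that Proposition~\ref{prop:coherent} gives for it. The second choice is this:
\begin{itemize}
\item[(B)] choose a compact set $A_{k+1}\subset B$ such that $A_{k+1}\setminus F$ is compact for all $F\in\mathcal F$.
\end{itemize}
Proposition~\ref{prop:coherent} then gives $g_{k+1}$.

\begin{proposition}\label{prop:limit}
Let $A_\infty$ be the set of points that lie in $A_k$ for all large $k$. There is a planar embedding of $X$ in which every point of $A_\infty$ is accessible, and so is every point that lies in arbitrarily small subcontinua meeting $A_\infty$.
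\end{proposition}

\begin{proof}
Put $G_k(x)=(g_k(x),0)$. With $p$ and $\eps$ from the passage to stage $k+1$, we have $|g_kpg_{k+1}-g_k|<\tau_k$ on $X$. Hence $\|\iota_kG_{k+1}-G_k\|<2\tau_k$. By (T2) the uniform limits $\Phi_i=\lim_k\iota_i\cdots\iota_kG_{k+1}$ exist, and
\[
\|\Phi_i-G_i\|\leq3\tau_i,\qquad\Phi_i=\iota_i\Phi_{i+1},\qquad\Phi_i(X)\subset D_i .
\]
Let $\Phi=\Phi_0$. If $\Phi(x)=\Phi(y)$, then $|g_{k+1}(x)-g_{k+1}(y)|\leq6\tau_{k+1}$ for all $k$. By (T1) this gives $\|x-y\|<9\cdot2^{-k}$. Thus $\Phi$ is an embedding.

Put $e_k=\iota_0\cdots\iota_{k-1}$ and $z_k(x)=(g_k(x),4\tau_k)$. Then $\Phi=e_k\Phi_k$, the point $e_kz_k(x)$ lies outside $\Phi(X)$, and by (T2) it is within $2^{-k}$ of $\Phi(x)$.

Let $a\in A_k\cap A_{k+1}$ lie in the block $B_j$, so that $t_j\in Q$. By Lemma~\ref{lem:path}, $\|p(t_j)-a\|<4\eps$, so $\iota_k(t_j,0)$ is within $2\tau_k$ of $G_k(a)$. Go straight from $z_k(a)$ to $\iota_k(t_j,y_k)$. Continue along the $\iota_k$-image of the path that descends from $(t_j,y_k)$ to $(t_j,4\tau_{k+1})$ and then runs horizontally to $z_{k+1}(a)$. The horizontal part has length less than $\tau_{k+1}$. By (T3) the whole path misses $\iota_k(D_{k+1})\supset\Phi_k(X)$. It stays within $4\tau_k$ of $G_k(a)$, hence within $7\tau_k$ of $\Phi_k(a)$. Its image under $e_k$ therefore joins $e_kz_k(a)$ to $e_{k+1}z_{k+1}(a)$ outside $\Phi(X)$ and within $2^{-k}$ of $\Phi(a)$. For $a\in A_\infty$ these paths combine to a path in the complement that converges to $\Phi(a)$. So $a$ is accessible.

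Finally let $x\in K_n$, where the continua $K_n$ have diameters tending to $0$ and contain points $x_n\in A_\infty$. Choose $k_1<k_2<\dots$ with $x_n\in A_k$ for $k\geq k_n$. Follow the paths of $x_n$ from stage $k_n$ to stage $k=k_{n+1}$. Then pass to $e_kz_k(x_{n+1})$ inside $e_kz_k(K_n\cup K_{n+1})$, which is the image of a segment. The resulting path avoids $\Phi(X)$ and converges to $\Phi(x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In each given nondegenerate Suslinian continuum, and for each $n$, take a maximal disjoint family of nondegenerate subcontinua of diameter less than $1/n$. Pick a point in each member, and add the given continua that are points. This yields a countable set $D$ such that every point of the given continua lies in arbitrarily small subcontinua meeting $D$. Add $D$ to $A$, using Remark~\ref{rem:segments}, and add to $\mu$ an atom at each point of $D$. By Proposition~\ref{prop:limit} and the Borel--Cantelli lemma, it suffices to make the choices (A) and (B) so that $\mu(A\setminus A_{k+1})<3\cdot2^{-k}$.

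Use the chain order and the function $\theta$ from (O2). Lemma~\ref{lem:regular} applies because subcontinua are convex. By Lusin's theorem there is a compact set $M\subset A$ with $\mu(A\setminus M)<2^{-k}$, on which $\theta$ and the indicator function of $A_k$ are continuous, and whose irregular points are finitely many isolated points. Then $\theta|_M$ is a homeomorphism onto its image. For each $a\in M$ we choose $\kappa=\kappa(a)>0$ and put
\[
M(a)=\{b\in M:\theta(a)\leq\theta(b)<\theta(a)+\kappa\}.
\]
Take $\kappa$ so small that $M(a)$ is contained in $A_k$ or disjoint from it, and that $M(a)=\{a\}$ if $a$ is irregular. For regular $a$ we require more.

If $Y(a)$ is nondegenerate, then $a$ is an endpoint of it. So $Y(a)$ has an $\eps$-model with a flattening $(\phi,\beta)$ such that $\phi=1$ near $a$. Using (R2), take $\kappa$ so small that $\phi=1$ near $M(a)$, and that $\|\beta\phi-\id\|<\eps$ on $\hull{d,b}$ whenever $\theta(d)$ and $\theta(b)$ are within $\kappa$ of $\theta(a)$. If $Y(a)=\{a\}$, take $\kappa$ so small that these continua $\hull{d,b}$ lie in the open $\eps$-ball about $a$.

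By transfinite recursion, always taking the least point not yet covered, we partition $M$ into sets $M(a)$. There are countably many, since they correspond to disjoint intervals of $\R$. Keep finitely many of them and shrink each to a compact set containing $a$, with a loss of measure less than $2^{-k}$. These are the blocks of $B$.

To verify Definition~\ref{def:split}, let $a_j\neq b_j$, so that $a_j$ is regular. By (R1) there is $d\in A$ after the previous block with $\theta(a_j)-\kappa<\theta(d)<\theta(a_j)$. If $Y(a_j)$ is nondegenerate, the flattening above has the required properties, because $Y(a_j)\subset\hull{d,a_j}$. Otherwise take the constant path $\beta=a_j$ and any $\phi$ equal to $1$ near $B_j$ and to $0$ near $d$. This settles (A).

For (B), remove from $B$ the points $x$ with $0<\operatorname{dist}(x,F)<\eta$ for some nonempty $F\in\mathcal F$. What remains is compact, and stays compact when any $F\in\mathcal F$ is deleted. For small $\eta$ the loss of measure is less than $2^{-k}$.
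\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:endpoints}]
Assume $E\neq\emptyset$. Compact subsets of $E$ are totally disconnected. So $E$ is a disjoint union of compact sets $C_1,C_2,\dots$, possibly empty, where $C_1$ is a single point. Let $\theta$ embed each $C_n$ in $[2n,2n+1]$. All composants of $X$ are free, so by Lemma~\ref{lem:rearrange} some chain order arranges $E$ according to $\theta$. On the composant of each $a\in E$, replace this order by a chain order whose greatest point is $a$. A finite set meets only finitely many composants, so by Lemma~\ref{lem:replace} the result is a chain order.

We show that one can take $A_{k+1}=B=C_1\cup\dots\cup C_{k+1}$ at every stage. Each $a\in E$ has a flattening $(\phi_a,\beta_a)$ of an $\eps$-model of $X$ with $\phi_a=1$ near $a$. Cut each $C_n$ into finitely many clopen order intervals, each lying in the interior of some $\phi_a^{-1}(1)$. These are the blocks. The first block is $C_1$. For $j>1$ take $d=b_{j-1}$, so that $\hull{d,a_j}=X$. Thus $B$ satisfies (A). A proper subcontinuum containing $a\in B_j$ has no point after $a$. So the last assertion of Proposition~\ref{prop:coherent} allows $A_{k+1}=B$ in (B). Hence $A_\infty=E$, and Proposition~\ref{prop:limit} applies.
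\end{proof}

\section{Accessible sets}\label{sec:accessible}

A chainable continuum $X\subset\R^2$ is nowhere dense and does not separate the plane. Its \emph{external rays} are the images of the radial lines under a conformal map from the exterior of the unit disc onto $\R^2\setminus X$ which fixes infinity. We use the following classical facts, see \cite{Po}. The accessible points are dense in $X$, and they are exactly the landing points of external rays. The landing point is a Borel function on a Borel set of angles of full measure, and it takes each value on a null set.

We also use Moore's theorem \cite{Mo} that every disjoint family of triods in the plane is countable. Here a \emph{triod} is a union of three continua whose pairwise intersections all equal one continuum, properly contained in each of the three.

\begin{proof}[Proof of Theorem~\ref{thm:converse}]
The second assertion follows from the first and Theorem~\ref{thm:main}. So let $X\subset\R^2$. Suppose that an accessible point $a$ lies in two subcontinua $L,L'$ that are not nested. Let $J$ be a closed final segment of a ray landing at $a$. Then $L$, $L'$ and $(L\cap L')\cup J$ form a triod. Distinct rays are disjoint, so Moore's theorem gives (O1).

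For (O2), let $X'=X$ in the indecomposable case, and let $X'$ be the remainder of the compactification otherwise. Every subcontinuum $H\subset X'$ with $H\neq X$ is nowhere dense in $X$, and $X\setminus H$ is connected. Let $A$ be the set of accessible points lying in $X'$.

\textbf{Step 1: angles.} Let two distinct rays land at $a,b\in A$, with $H=\hull{a,b}\neq X$. Their angles cut the circle into two open arcs. The union of $H$ and the two rays separates the rays of one arc from those of the other. Let $\Omega$ be the complementary component of this union that contains $X\setminus H$. Call an arc a \emph{pocket} if its rays lie outside $\Omega$. At least one of the two arcs is a pocket, and a ray in a pocket can land only in $H$. In particular $a\neq b$, because a pocket has positive measure. So each point of $A$ has a unique angle $\theta(a)$. By the Lusin--Souslin theorem, $A$ and $\theta$ are Borel.

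If the pockets covered the circle, finitely many would. Then all accessible points would lie in finitely many nowhere dense continua, which is impossible. So we may assume that the angle $0$ lies in no pocket. Remove from $A$ the point of angle $0$, if there is one. Then $\theta\colon A\to(0,2\pi)$ satisfies \eqref{eq:convex}. We claim moreover:
\begin{itemize}
\item[$(**)$] if $\theta(a)<\theta(d)<\theta(b)$ and $a,d,b$ lie in three different composants of an indecomposable continuum $N$, then the composant of $d$ is free.
\end{itemize}
Otherwise there is a subcontinuum $L\ni d$ that misses $a$ and $b$ and has a point $y\notin N$. Let $\Omega$ be as above for $N=\hull{a,b}$. It contains $y$ and the ray of angle $0$. Join $y$ to infinity by a path in $\Omega$ which eventually follows that ray. The union of this path, $L$ and the ray of $d$ separates the ray of $a$ from the ray of $b$. But it misses the connected set formed by these two rays and $N\setminus L$. This proves $(**)$.

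\textbf{Step 2: a chain order.} By \eqref{eq:convex}, the composants of an indecomposable subcontinuum meet $A$ in disjoint $\theta$-intervals. So Lemma~\ref{lem:rearrange} gives a chain order $\prec$ that agrees with $\theta$ on all free pairs in $A$. Fix $d\in A$. We show that $\{a\in A:a\prec d\}$ is Borel.

Let $\mathcal O$ be the $\sigma$-compact space of pairs $(K,L)$ of intersecting, non-nested subcontinua with $d\in L$. For $x\neq d$, the pair $x,d$ fails to be free exactly when there is $(K,L)\in\mathcal O$ with $x\in K$ and $\{x,d\}\not\subset K\cap L$. Indeed, such a pair comes from a decomposition of $\hull{x,d}$ or from a composant that is not free. Conversely, an indecomposable $\hull{x,d}\subset K\cup L$ lies in one of $K,L$ and is not nested with the other. So these points $x$ form a $\sigma$-compact set $W$. For such $x,K,L$ we have $x\prec d$ if and only if $K<L$.

Let $(K',L')\in\mathcal O$ be close to a fixed $(K,L)\in\mathcal O$. Then $K$ and $K'$ both meet the continuum $L\cup L'$ and are not nested with it. The two pairs are ordered alike if and only if $K$ and $K'$ leave $L\cup L'$ on the same side. By convexity this means $K\cap K'\not\subset L\cup L'$, which is a Borel condition. Hence $\{K<L\}$ is a Borel subset of $\mathcal O$. So both $\{x\in W:x\prec d\}$ and its complement in $W$ are analytic, and therefore Borel. On $A\setminus W$ the comparison with $d$ is given by $\theta$. This proves the assertion.

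\textbf{Step 3: separation.} Let $D\subset A$ be countable with $\theta(D)$ dense in $\theta(A)$. For $d\in D$ and $O\not\ni d$ in a countable base of $X$, let $C$ be the component of $d$ in $X\setminus O$. The sets
\[
\{x:x\prec d\},\qquad\{x:x\prec d\}\cup C,\qquad\{x:x\prec d\}\setminus C
\]
are countably many initial segments with Borel traces on $A$. Suppose that they do not separate two regular points $a\neq b$ of $A\setminus D$. Then, for every $d\in D$, the points $a,b$ lie on the same side of $d$, and $\hull{d,a}=\hull{d,b}$.

For $\theta(d)$ between $\theta(a)$ and $\theta(b)$, \eqref{eq:convex} now gives $\hull{d,a}=\hull{d,b}=\hull{a,b}=:N$. Such $d$ exist by (R1). So $N$ is indecomposable, $a,d,b$ lie in different composants of it, and $Y(a)=Y(b)=N$. The composant of $d$ is free by $(**)$. If the composant of $a$ were not free, there would be a continuum $L\ni a$ not nested with $N$. Then $L$ and a proper subcontinuum of $N$ strictly containing $L\cap N$ would violate (R3). The same holds for $b$. Thus $\prec$ agrees with $\theta$ on $\{a,d,b\}$, and $d$ lies between $a$ and $b$, a contradiction.

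By Remark~\ref{rem:segments}, $\prec$ witnesses (O2) for all accessible points of $X'$. If $X\neq X'$, the ray $X\setminus X'$ is open in $X$ and locally an arc, so all its points are accessible. By convexity it lies on one side of $X'$ and is ordered monotonically. So (O2) holds for the whole accessible set.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:composants}]
A point that is not an endpoint of the indecomposable continuum $X$ is already a non-endpoint of some proper subcontinuum. So by (O1), in any embedding only countably many composants contain an accessible point that is not an endpoint of $X$. This gives one implication.

For the other, let $E_m$ be the set of $x$ such that, of any two subcontinua containing $x$, one lies in the open $1/m$-neighbourhood of the other. It is open, and $\bigcap_mE_m$ is the set of endpoints. Lying in the same composant is a $\sigma$-compact equivalence relation on $X$. By Silver's theorem \cite{Ke}, a Borel equivalence relation on a Polish space with uncountably many classes admits a Cantor set of inequivalent points. So there is a Cantor set of endpoints in distinct composants, and Theorem~\ref{thm:endpoints} applies.
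\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tent}]
The core $X'$ is indecomposable, $T$ is locally eventually onto on $[T^2(c),T(c)]$, and $X\setminus X'$ is a ray or empty, see \cite{ABC}.

(a) In this case $X'$ has finitely many endpoints \cite{BM} and its proper subcontinua are arcs or points \cite{BB}. By Corollary~\ref{cor:composants}, only countably many composants of $X'$ are accessible in any embedding. Each of them is a countable union of arcs, and so is the ray. The converse follows from Theorem~\ref{thm:main}.

(b) Let $Z\subset X'$ be the set of points with all coordinates in $\omega(c)$. It is an infinite compact set on which the shift $\hat T$ is a transitive homeomorphism. Define $E_m\subset X'$ as in the previous proof. If $x_{-n}=T(c)$, then any two subcontinua of $X'$ through $x$ have nested projections to that coordinate. So $x\in E_m$ when $n$ is large in terms of $m$. Such points are dense in $Z$, because $c$ is recurrent. Hence the endpoints of $X'$ are residual in $Z$.

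Suppose that they lie in countably many composants. By Baire's theorem, some proper subcontinuum $H\subset X'$ contains a nonempty relatively open subset of $Z$. Since $T$ is locally eventually onto, the diameter of $\hat T^{-n}(H)$ tends to $0$. Take a closed ball $V\subset H$ of $Z$ about a point $x$ whose backward orbit accumulates on all of $Z$. Then $\hat T^{-n}(V)\subset V$ for some $n\geq1$, so $\hat T^{-kn}(x)$ converges as $k\to\infty$. This makes $Z$ finite, a contradiction.

By Silver's theorem there is a Cantor set of endpoints of $X'$ in distinct composants, and we may assume that these composants are free in $X$. This set is unobstructed, by the example in Section~\ref{sec:prelim}. Apply Theorem~\ref{thm:main} to a non-atomic probability measure on it.
\end{proof}

\begin{proposition}\label{prop:sharp}
The pseudo-arc contains an unobstructed set, meeting each composant at most once, which has an inaccessible point in every planar embedding.
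\end{proposition}

\begin{proof}
Every point of the pseudo-arc is an endpoint. Let $C$ be a Cantor set meeting each composant at most once, and put $a_0(t)=t$ for $t\in C$. The pairs $(t,x)$ with $x\neq t$ in the composant of $t$ form a $\sigma$-compact set. So there is a Borel choice $a_1(t)$ of such a point $x$.

Let $\mathcal E$ be the Polish space of planar embeddings of the pseudo-arc. For $i=0,1$ let $Z_i\subset\mathcal E\times C$ be the analytic set of pairs $(\Phi,t)$ such that $a_i(t)$ is accessible in $\Phi$. By (O2), only countably many composants contain two accessible points. So the sections of $Z_0\cap Z_1$ over $\mathcal E$ are countable. An analytic set with countable sections lies in a Borel set with countable sections \cite[Section 35]{Ke}; let $Z$ be such a set for $Z_0\cap Z_1$. By Lusin's separation theorem there is a Borel set $V$ which contains $Z_0\setminus Z$ and misses $Z_1\setminus Z$.

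The sections $V_\Phi$ have bounded Borel rank. So some Borel set $W\subset C$ differs from each of them by an uncountable set. The Borel set $A=a_0(W)\cup a_1(C\setminus W)$ is unobstructed, by the example in Section~\ref{sec:prelim}. If all of $A$ were accessible in $\Phi$, then $W$ and $V_\Phi$ would agree outside the countable set $Z_\Phi$, a contradiction.
\end{proof}

\begin{remark}
Two questions are not settled here. We have no criterion for an arbitrary set to be made accessible with no exceptional points; by Proposition~\ref{prop:sharp} it would have to involve more than (O1) and (O2). Also, Theorem~\ref{thm:converse} is not claimed for other chainable continua. There a separating subcontinuum may be approached from two sides, and Step~1 of the proof does not apply.
\end{remark}

\end{document}
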